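\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title{Strong Completeness via Density and Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serre asked whether every subgroup of finite index in a topologically finitely
generated profinite group is open. He settled the case of pro-$p$ groups, and
Nikolov and Segal settled the general case. For Lie and Jordan algebras, Bergman
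proved the counterpart of the pro-$p$ case. We prove the counterpart of the
general case: in a topologically finitely generated profinite Lie, Jordan,
Malcev, Leibniz or alternative ring, every ideal of finite index is open. The
same holds for ideals of finite codimension in pro-finite-dimensional algebras of
these kinds over an arbitrary field. We also answer Serre's question positively
for restricted Lie algebras over $\F_p$ and for Moufang loops, and negatively for
pre-Lie algebras and for general loops.
\end{abstract}

\maketitle

\section{Introduction}

Profinite completion is the standard way to study all finite quotients of an
algebraic structure at once. It collects them into a single compact object, whose
\emph{continuous} finite quotients are the ones we started with. The completion
may, however, have further finite quotients that are not continuous. A profinite
algebra without such quotients is called \emph{strongly complete}. Its topology
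is determined by its operations, and every homomorphism from it to a profinite
algebra is continuous.

For groups, this property has a long history. Serre~\cite[\S I.4.2]{serre} proved
that topologically finitely generated pro-$p$ groups are strongly complete, and
asked whether the same holds for all topologically finitely generated profinite
groups. After partial results by Anderson~\cite{anderson}, Segal~\cite{segal} and
others, Nikolov and Segal~\cite{ns07} gave a positive answer, using the
classification of finite simple groups.

The question makes sense in every variety of algebras. For associative algebras
over a field, the method that answers it goes back to Heyneman and Radford's work
on coalgebras~\cite{hr}. Beyond the associative case, the closest result is due
to Bergman~\cite{bergman}. For a class of varieties that includes Lie and Jordan
algebras, he showed that all homomorphisms from topologically finitely generated
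\emph{pro-nilpotent} algebras to finite-dimensional algebras are continuous. This
corresponds to Serre's theorem on pro-$p$ groups. To our knowledge, the statement
corresponding to the Nikolov--Segal theorem has remained open for these
varieties, as it has for Moufang loops.

In the present paper we prove it. Our arguments follow the pattern
\[
  \textbf{Openness} \;=\; \textbf{Density} \;+\; \textbf{Compactness}.
\]
Given a homomorphism to a finite algebra, we look for a subset of its kernel
that is described by expressions of bounded length. Compactness makes this subset
closed, and the dense finitely generated subalgebra forces it to have finite
index. For rings, the useful step is to forget most of the structure. We retain
only the additive group and finitely many multiplication operators, and prove a
statement about modules (Theorem~\ref{thm:main}). It requires neither nilpotence
nor any information about simple algebras. Our results can be summarized as
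follows.

\begin{thm}\label{thm:summary}
Let $A$ be topologically finitely generated.
\begin{enumerate}
\item If $A$ is a profinite Lie, Leibniz, Jordan, Malcev or alternative ring,
  then every ideal of finite index is open.
\item If $A$ is an inverse limit of finite-dimensional algebras of one of these
  kinds over a field, then every ideal of finite codimension is open.
\item If $A$ is a profinite restricted Lie algebra over $\F_p$, then every
  restricted subalgebra of finite index is open.
\item If $A$ is a profinite Moufang loop, then every normal subloop of finite
  index is open.
\end{enumerate}
The analogues of \textup{(1)} and \textup{(2)} for pre-Lie algebras, and of
\textup{(4)} for arbitrary loops, are false even for two generators.
\end{thm}

Jordan and Malcev rings are defined here by their usual multilinear identities,
which are recalled in Section~\ref{sec:classical}. Parts (1)--(3) do not use the
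classification of finite simple groups. Part (4) contains the Nikolov--Segal
theorem as the associative case. Its proof uses that theorem, together with a
later result of the same authors on commutators~\cite{ns12}.

\medskip\noindent\textbf{Outline.}
Sections~\ref{sec:background} and~\ref{sec:strong} fix the terminology and state
the results that we quote. The theorem on modules is proved in
Section~\ref{sec:main}. Section~\ref{sec:rings} treats rings and algebras, and
Section~\ref{sec:loops} treats loops. In Section~\ref{sec:appl} we apply the
results to profinite completions.

\section{Algebraic and Topological Background}\label{sec:background}

\noindent\textbf{Profinite Algebras.}
A \emph{profinite algebra} of a given signature is an inverse limit of finite
discrete algebras. We always choose the inverse system so that the limit
projections are surjective. A topological algebra is \emph{topologically finitely
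generated} if it has a dense finitely generated subalgebra.

\medskip\noindent\textbf{Compact Modules.}
We treat rings and algebras over a field simultaneously. Throughout, $k$ denotes
either $\Z$ or a discrete field.
\begin{itemize}
\item If $k=\Z$, a $k$-module is \emph{small} if it is finite. A \emph{compact
  $k$-module} is a compact Hausdorff abelian group.
\item If $k$ is a field, a $k$-module is \emph{small} if it is
  finite-dimensional. A \emph{compact $k$-module} is a linearly compact vector
  space, that is, an inverse limit of discrete finite-dimensional spaces.
\end{itemize}
A submodule is \emph{cofinite} if the quotient by it is small. Compact
$k$-modules are closed under finite products and under quotients by closed
submodules. We use two further properties.
\begin{itemize}
\item[(C1)] A continuous linear map between compact $k$-modules has closed image.
\item[(C2)] If $N$ is a closed submodule of a compact $k$-module $M$, and $M/N$
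  has a small dense submodule, then $N$ is open.
\end{itemize}
For $k=\Z$ both are immediate. Over a field they follow from Lefschetz's duality
between linearly compact and discrete vector spaces~\cite[Ch.~II]{lefschetz}. In
either case, (C2) holds because a small submodule of $M/N$ is closed and
discrete.

A \emph{$k$-algebra} is a $k$-module with a bilinear product, which need not be
associative or unital. We write $L_a x=ax$ and $R_a x=xa$. A \emph{compact
$k$-algebra} is a compact $k$-module with a continuous bilinear product. Examples
are profinite rings, for $k=\Z$, and inverse limits of finite-dimensional
algebras, for $k$ a field.

\medskip\noindent\textbf{Finite and Profinite Groups.}
The following two theorems of Nikolov and Segal are needed only in
Section~\ref{sec:loops}. We write $[g,y]=g^{-1}y^{-1}gy$.

\begin{thm}[{\cite[Theorem~1.1]{ns07}}]\label{thm:ns1}
Every subgroup of finite index in a topologically finitely generated profinite
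group is open.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{ns12}}]\label{thm:ns2}
For every $d$ there is a number $f(d)$ with the following property. Let $G$ be a
finite group with a generating set $\{y_1,\dots,y_d\}$ closed under inverses.
Then every element of the derived subgroup $G'$ is a product of at most $f(d)$
commutators of the form $[g,y_j]$, where $g\in G$ and $1\le j\le d$.
\end{thm}

\section{Strong Completeness}\label{sec:strong}

\begin{defi}[Strong Completeness]
A profinite algebra is \emph{strongly complete} if every homomorphism from it to
a finite discrete algebra is continuous. A compact $k$-algebra is \emph{strongly
complete} if every cofinite ideal is open.
\end{defi}

For profinite rings, the two definitions agree.

\begin{exa}\label{ex:basic}
Two examples explain the form of Theorem~\ref{thm:summary}.
\begin{enumerate}
\item Some finiteness hypothesis is necessary. The group $\F_p^{\mathbb N}$ with
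  the zero product is a profinite Lie ring. Any hyperplane containing the
  finitely supported sequences is a dense ideal of index $p$.
\item For Lie rings one has to consider ideals and not subrings. Let
  $L=\F_p x\oplus\F_p[[t]]$, where $\F_p[[t]]$ is abelian and $[x,g]=tg$ for
  $g\in\F_p[[t]]$. This profinite Lie ring is topologically generated by $x$ and
  $1$. A dense hyperplane of $\F_p[[t]]$ is a subring of index $p^2$ that is not
  open.
\end{enumerate}
\end{exa}

\begin{rem}
Enveloping algebras do not directly reduce the Lie case to the associative one.
A possibly discontinuous representation of a profinite Lie algebra extends to its
abstract enveloping algebra. To use the associative theorem, one would first have
to extend it to the completed enveloping algebra.
\end{rem}

\section{Openness = Density + Compactness}\label{sec:main}

The following definition isolates the structure that our argument for rings
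requires.

\begin{defi}[Operator Setting]\label{def:setting}
An \emph{operator setting} consists of a compact $k$-module $M$ and continuous
linear maps $t_1,\dots,t_n\colon M\to M$, subject to the following condition.
Regard $M$ as a left module over the free unital associative algebra
$T=k\langle t_1,\dots,t_n\rangle$. Then $M$ has a dense finitely generated
$T$-submodule.
\end{defi}

The algebra $T$ carries no topology, and $M$ need not be an inverse limit of
small $T$-modules.

\begin{thm}\label{thm:main}
In an operator setting, every cofinite $T$-submodule of $M$ is open.
\end{thm}

The proof uses the linear version of Schreier's lemma. This is classical, see
Lewin~\cite{lewin} and Heyneman and Radford~\cite{hr}. We include an argument
that covers both choices of $k$.

\begin{lem}\label{lem:schreier}
Every cofinite right ideal $J$ of $T$ is finitely generated as a right ideal.
\end{lem}

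\begin{proof}
Let $T_m$ be the span of the words of length at most $m$. Since $T/J$ is a
finitely generated $k$-module, we have $T=T_m+J$ for some $m$. The $k$-module
$J\cap T_{m+1}$ is finitely generated, because $k$ is noetherian. Let
$J'\subseteq J$ be the right ideal that it generates.

By the choice of $m$, we have $T_{m+1}\subseteq T_m+J'$. Therefore $T_m+J'$ is
closed under right multiplication by each $t_i$. It contains $1$, so it equals
$T$. It follows that $J=J'+(J\cap T_m)=J'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\subseteq M$ be a cofinite $T$-submodule, and let $J\subseteq T$ be the
annihilator of $M/N$. This is a two-sided ideal with $JM\subseteq N$. It is
cofinite, since $T/J$ embeds in $\End_k(M/N)$. We show that $JM$ is open.

By Lemma~\ref{lem:schreier}, we can write $J=r_1T+\dots+r_mT$. Hence
\[
  JM=r_1M+\dots+r_mM
\]
is the image of a continuous linear map $M^m\to M$. By (C1), it is closed.

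Let $Tx_1+\dots+Tx_d$ be dense in $M$. Its image in $M/JM$ is dense, and it is
small because it is a quotient of $(T/J)^d$. By (C2), the submodule $JM$ is open.
Hence so is $N$.
\end{proof}

\section{Rings and Algebras}\label{sec:rings}

\subsection{Lie, Jordan and Related Algebras}\label{sec:classical}

To obtain an operator setting from an algebra, we need finitely many
multiplications that suffice to build all of its elements.

\begin{defi}[Operator Finiteness]
A $k$-algebra $S$ is \emph{operator-finite} if there is a finite set
$W\subseteq S$ such that $S$ is the only $k$-submodule that contains $W$ and is
stable under $L_w$ and $R_w$ for all $w\in W$.
\end{defi}

\begin{thm}\label{thm:opfinite}
Every compact $k$-algebra with a dense operator-finite subalgebra is strongly
complete.
\end{thm}

\begin{proof}
Let $S\subseteq A$ be such a subalgebra, with finite set $W$. The operators $L_w$
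and $R_w$ on $A$, for $w\in W$, are continuous. The submodule that $W$ generates
under them is $S$, which is dense. We thus have an operator setting. Every ideal
of $A$ is stable under these operators, so Theorem~\ref{thm:main} applies.
\end{proof}

The next criterion is adapted from the \emph{separativity} condition that
Bergman~\cite{bergman} introduced for the pro-nilpotent case.

\begin{lem}\label{lem:separative}
Let $S$ be generated by $x_1,\dots,x_d$. Suppose that there is a number $c\ge1$
such that every monomial of degree $n\ge2$ in these generators equals a linear
combination of monomials $uv$ of degree $n$ with $\min(\deg u,\deg v)\le c$. Then
$S$ is operator-finite.
\end{lem}

\begin{proof}
Let $W$ consist of the monomials of degree at most $c$. By induction on the
degree, every monomial lies in each submodule that contains $W$ and is stable
under multiplication by elements of $W$.
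\end{proof}

For the classical varieties, operator finiteness can be read off from standard
identities.

\begin{enumerate}
\item A (left) \emph{Leibniz algebra} satisfies $a(bx)=(ab)x+b(ax)$. Lie algebras
  are examples. The identity gives
  \begin{equation}\label{eq:leibniz}
    L_{ab}=L_aL_b-L_bL_a,\qquad R_{ab}=R_bR_a+L_aR_b .
  \end{equation}
\item In an \emph{alternative algebra}, the associator $(ab)x-a(bx)$ is
  alternating. Associative algebras are examples. We obtain
  \begin{equation}\label{eq:alt}
    L_{ab}=L_aL_b+L_aR_b-R_bL_a,\qquad R_{ab}=R_bR_a+R_bL_a-L_aR_b .
  \end{equation}
\item A \emph{Jordan algebra} is commutative and satisfies
  \begin{equation}\label{eq:jordan}
    L_{(ab)c}=L_{ab}L_c+L_{ac}L_b+L_{bc}L_a-L_aL_cL_b-L_bL_cL_a .
  \end{equation}
\item A \emph{Malcev algebra} is anticommutative and satisfies Sagle's identity
  \begin{equation}\label{eq:malcev}
    ((ab)c)x=(xb)(ac)-((xa)b)c-((bc)x)a-((cx)a)b .
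  \end{equation}
\end{enumerate}
We take \eqref{eq:jordan} and \eqref{eq:malcev} as definitions. Over a field of
characteristic different from $2$, they follow from the usual non-multilinear
identities~\cite{jordan,sagle}.

\begin{prop}\label{prop:classical}
Every finitely generated Leibniz, alternative, Jordan or Malcev algebra $S$ over
$k$ is operator-finite.
\end{prop}

\begin{proof}
Let $W$ be the set of monomials of degree at most $2$ in a finite generating set.
Let $\mathcal M\subseteq\End_k(S)$ be the unital algebra generated by all $L_w$
and $R_w$ with $w\in W$. We claim that $L_u,R_u\in\mathcal M$ for every monomial
$u$. We use induction on the degree, and may assume that $\deg u\ge3$.

In the Leibniz and alternative cases, write $u=ab$ and apply \eqref{eq:leibniz}
or \eqref{eq:alt}. In the other two cases we have $R_u=\pm L_u$ and $u=\pm(ab)c$
for monomials $a,b,c$. Then \eqref{eq:jordan} or \eqref{eq:malcev} expresses $L_u$
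through multiplications by $a$, $b$, $c$, $ab$, $ac$ and $bc$. All of these have
smaller degree than $u$, which proves the claim.

Every monomial arises from a generator by successive multiplications by
monomials. Hence $S=\mathcal M W$, as required.
\end{proof}

Combining this with Theorem~\ref{thm:opfinite} proves parts (1) and (2) of
Theorem~\ref{thm:summary}, in a slightly more general form.

\begin{thm}\label{thm:classical}
Every topologically finitely generated compact Lie, Leibniz, alternative, Jordan
or Malcev algebra over $k$ is strongly complete.
\end{thm}

\subsection{Restricted Lie Algebras}

By Example~\ref{ex:basic}(2), subalgebras of finite index in a Lie algebra need
not be open. For restricted Lie algebras this obstruction disappears, and Serre's
question has a positive answer in its literal form. An additional argument is
needed, since a finitely generated restricted Lie algebra is usually not finitely
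generated as a Lie algebra.

We work over $\F_p$ and write $F(a)=a^{[p]}$. Recall from~\cite[Ch.~V]{lie} that
$\operatorname{ad}F(a)=(\operatorname{ad}a)^p$, that $F(\lambda a)=\lambda F(a)$
for $\lambda\in\F_p$, and that
\begin{equation}\label{eq:jacobson}
  F(a+b)-F(a)-F(b)\quad\text{is a sum of Lie monomials of degree $p$ in $a$ and $b$.}
\end{equation}
We also use the following consequence of Kukin's Schreier formula
\cite{kukin,bks}: \emph{a restricted subalgebra of finite codimension in a
finitely generated restricted Lie algebra is finitely generated.}

\begin{thm}\label{thm:restricted}
Let $L$ be a topologically finitely generated profinite restricted Lie algebra
over $\F_p$. Then every restricted subalgebra $H\subseteq L$ of finite index is
open.
\end{thm}

\begin{proof}
(1) We first pass to an ideal. Let $u(-)$ denote the restricted enveloping
algebra. By the restricted Poincar\'e--Birkhoff--Witt theorem, the $L$-module
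$u(L)\otimes_{u(H)}\F_p$ has dimension $p^{\dim L/H}$, and the annihilator of
$1\otimes1$ in $L$ is $H$. The kernel $I$ of this representation is therefore a
restricted ideal of finite index contained in $H$. It suffices to show that $I$
is open.

(2) Fix finitely many topological generators of $L$. Let $S$ be the Lie
subalgebra and $S_p$ the restricted subalgebra that they generate, and let $D$ be
the closure of $S$. The set $\{a\in S_p:[a,S]\subseteq S\}$ is a restricted
subalgebra containing the generators. Hence $[S_p,S]\subseteq S$. The same
reasoning, applied to $\{a\in S_p:[a,S_p]\subseteq S\}$, now gives
$[S_p,S_p]\subseteq S$. By continuity, $[L,L]\subseteq D$.

By Theorem~\ref{thm:classical}, the ideal $I\cap D$ is open in $D$. Choose an
open restricted ideal $O$ of $L$ with $O\cap D\subseteq I$, and put $E=O\cap D$.
Then $E$ is a compact additive subgroup, and
\[
  [O,O]\subseteq E\subseteq I\cap O .
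\]
By \eqref{eq:jacobson}, the map $F\colon O\to O$ is additive modulo $E$.

(3) For $j\ge0$, consider the compact set
\[
  E_j=E+F(E)+\dots+F^j(E)\subseteq I\cap O .
\]
Additivity of $F$ modulo $E$ gives $F(E_j)\subseteq E_{j+1}$. We claim that $E_j$
is an additive subgroup and that $F^{j+1}$ is additive on $O$ modulo $E_j$. This
is known for $j=0$. Suppose that it holds for $j$. Then
$E_{j+1}=E_j+F^{j+1}(E)$ is a subgroup. For $a,b\in O$ there is $e\in E_j$ with
\[
  F^{j+2}(a+b)=F\bigl(F^{j+1}a+F^{j+1}b+e\bigr)
  \equiv F^{j+2}a+F^{j+2}b \pmod{E_{j+1}} .
\]
This proves the claim.

(4) The map $F$ induces a self-map of the finite set $L/I$. So there are
$m>l\ge1$ such that $\theta(a)=F^ma-F^la$ lies in $I$ for all $a\in L$. Put
\[
  N=E_m+\theta(O)\subseteq I\cap O .
\]
This set is compact, and it is an additive subgroup because $\theta$ is additive
on $O$ modulo $E_m$. We check that $F(N)\subseteq N$. For $e\in E$ we have
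$F^{m+1}e=\theta(Fe)+F^{l+1}e\in N$. Hence $F(E_m)\subseteq E_{m+1}\subseteq N$.
For $a\in O$ we have $F(\theta a)\equiv\theta(Fa)$ modulo $E$, so
$F(\theta(O))\subseteq N$. Additivity modulo $E$ now gives $F(N)\subseteq N$.

Since $N$ contains $[O,O]$, it is a closed restricted ideal of $O$. The quotient
$O/N$ is abelian, and its $p$-map is linear and satisfies $F^m=F^l$. Thus every
finitely generated restricted subalgebra of $O/N$ is finite.

(5) The restricted subalgebra $S_p\cap O$ has finite codimension in $S_p$, so it
is finitely generated by Kukin's theorem. It is dense in $O$, because $O$ is
open. Its image in $O/N$ is therefore finite and dense. By (C2), the subgroup $N$
is open in $O$, and hence in $L$. Since $N\subseteq I$, the ideal $I$ is open.
\end{proof}

\subsection{Pre-Lie Algebras}

An algebra is (left) \emph{pre-Lie} if its associator $(ab)c-a(bc)$ is symmetric
in $a$ and $b$. This weakening of associativity already destroys strong
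completeness. The obstruction is a tensor of infinite rank. Examples showing that
some hypothesis on the variety is needed were given by Bergman~\cite{bergman}.

\begin{prop}\label{prop:prelie}
Over every field $k$ there is an inverse limit of finite-dimensional nilpotent
pre-Lie algebras that is topologically generated by two elements and has a dense
ideal of codimension one.
\end{prop}

\begin{proof}
Let $P=xk[[x]]$. Let $M$ be the space of all formal sums of monomials of degree
at most $2$ in commuting variables $z_1,z_2,\dots$, with the product topology. We
multiply in $M$ by discarding terms of degree greater than $2$. For
$a=\sum_i a_ix^i\in P$, put $\ell(a)=\sum_i a_iz_i$. Define a product on
$A=P\times M$ by
\[
  (a,u)(b,v)=(ab,\ell(a)v).
\]
The associator of $(a,u)$, $(b,v)$ and $(c,w)$ is
$\bigl(0,(\ell(ab)-\ell(a)\ell(b))w\bigr)$, so $A$ is pre-Lie.

Give $(x^i,0)$ weight $i$, and give $(0,z_{i_1}\cdots z_{i_r})$ weight
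$1+i_1+\dots+i_r$. The product adds weights, and $A$ is the product of its
finite-dimensional weight spaces. Hence $A$ is an inverse limit of
finite-dimensional nilpotent algebras. The subalgebra $S$ generated by $(x,0)$
and $(0,1)$ contains all the monomials just listed, so it is dense.

Let $A^2$ be the set of finite sums of products, and put
$V=A^2+k(x,0)+k(0,1)$. For $(a,u)\in V$, the quadratic part of $u$ is a finite sum
of products of two linear forms. Its polar bilinear form therefore has a matrix
of finite rank. The polar form of $q=\sum_i z_{2i-1}z_{2i}$ has infinite rank, in
every characteristic. Hence $(0,q)\notin V$.

Choose a hyperplane of $A$ that contains $V$. It is an ideal because it contains
$A^2$, and it is dense because it contains $S$.
\end{proof}

For $k=\F_p$, this is a profinite pre-Lie ring that is not strongly complete.

\section{Keis and Loops}\label{sec:loops}

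For loops there is no underlying module, and we work with a permutation group in
its place. A homomorphism to a finite loop induces a homomorphism on the
\emph{abstract} group generated by certain involutions. Theorem~\ref{thm:ns1}
concerns the \emph{closure} of that group. The main step is to show that the two
groups coincide, and it is easiest to do this for keis.

\subsection{Keis}

A \emph{kei}, or involutory quandle, is a set $X$ with a binary operation
$(x,y)\mapsto s_x(y)$ such that
\[
  s_x(x)=x,\qquad s_x^2=\id,\qquad s_{s_x(y)}=s_xs_ys_x .
\]
The permutations $s_x$ are called \emph{reflections}, and $\Inn(X)$ denotes the
group that they generate. We have $gs_xg^{-1}=s_{g(x)}$ for all $g\in\Inn(X)$.

A surjective homomorphism $\varphi\colon X\to Y$ of keis induces a surjective
group homomorphism $\varphi_*\colon\Inn(X)\to\Inn(Y)$ with
\begin{equation}\label{eq:equivariant}
  \varphi_*(s_x)=s_{\varphi(x)},\qquad
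  \varphi(g(x))=\varphi_*(g)(\varphi(x)).
\end{equation}
Indeed, if a word in reflections acts trivially on $X$, then the corresponding
word acts trivially on $\varphi(X)=Y$.

\begin{lem}\label{lem:width}
Let $X$ be a finite kei generated by $x_1,\dots,x_d$. Then $\Inn(X)$ is generated
by $s_{x_1},\dots,s_{x_d}$, and each of its elements is a product of at most
$d+2f(d)$ reflections.
\end{lem}

\begin{proof}
Put $\sigma_j=s_{x_j}$ and $G=\langle\sigma_1,\dots,\sigma_d\rangle$. For
$x=g(x_j)$ with $g\in G$, we have $s_x=g\sigma_jg^{-1}\in G$. Thus
$\bigcup_jGx_j$ is a subkei, so it equals $X$, and $G=\Inn(X)$.

Since $\sigma_j^2=1$, Theorem~\ref{thm:ns2} applies to this generating set. Each
commutator $[g,\sigma_j]=s_{g^{-1}(x_j)}s_{x_j}$ is a product of two reflections.
So every element of $G'$ is a product of at most $2f(d)$ reflections. Finally,
every coset of $G'$ contains an element $\sigma_1^{e_1}\cdots\sigma_d^{e_d}$ with
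$e_j\in\{0,1\}$.
\end{proof}

\begin{thm}\label{thm:kei}
Every topologically finitely generated profinite kei is strongly complete.
\end{thm}

\begin{proof}
Let $X=\varprojlim X_i$ be topologically generated by $x_1,\dots,x_d$. By
\eqref{eq:equivariant}, the finite groups $\Inn(X_i)$ form an inverse system. Its
limit $G$ acts continuously and faithfully on $X$. The reflections of $X$ belong
to $G$, and the map $x\mapsto s_x$ from $X$ to $G$ is continuous. By
Lemma~\ref{lem:width}, the group $G$ is topologically generated by
$s_{x_1},\dots,s_{x_d}$.

The set of products of at most $d+2f(d)$ reflections is a compact subset of $G$.
By Lemma~\ref{lem:width} it maps onto every $\Inn(X_i)$, so it is also dense.
Consequently
\[
  \Inn(X)=G .
\]
Moreover, $\bigcup_jGx_j$ is a closed subkei containing the generators, so it
equals $X$.

Now let $\varphi\colon X\to Y$ be any homomorphism to a finite algebra. Replacing
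$Y$ by the image, we may assume that $\varphi$ is onto, so that $Y$ is a kei. The
homomorphism $\varphi_*$ is defined on all of $G$, and its kernel $K$ has finite
index. By Theorem~\ref{thm:ns1}, the subgroup $K$ is open, and hence compact. It
has finitely many orbits on $X$. They are closed and partition $X$, so they are
open. By \eqref{eq:equivariant}, the map $\varphi$ is constant on each of them.
Thus $\varphi$ is continuous.
\end{proof}

\subsection{Moufang Loops}

A \emph{loop} is a set with a product and a two-sided identity in which all left
and right translations are bijective. We include the two divisions in the
signature. A loop $Q$ is \emph{Moufang} if it satisfies
\begin{equation}\label{eq:moufang}
  (ab)(ca)=(a(bc))a .
\end{equation}
By Moufang's theorem, any two elements of $Q$ generate a
group~\cite[Ch.~VII]{bruck}. In particular, words in two elements need no
brackets, and the divisions are given by $a^{-1}b$ and $ba^{-1}$.

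We associate a kei with $Q$ by means of the \emph{Bol reflections} of its
$3$-net. This is the geometric form of the connection between Moufang loops and
groups with triality found by Glauberman~\cite{glauberman} and Doro~\cite{doro};
see Funk and Nagy~\cite{fn} and Hall~\cite{hall}. We verify the properties that
we need.

Let $X(Q)=Q\times\Z/3$, and write $a_i$ for $(a,i)$. Call a subset
$\{a_0,b_1,c_2\}$ a \emph{triple} if $(ab)c=1$. This condition is invariant under
cyclic permutations of $a,b,c$. Any two points with different indices lie in
exactly one triple. Define
\begin{equation}\label{eq:reflection}
\begin{aligned}
  s_{a_i}(x_i)&=(ax^{-1}a)_i,\\
  s_{a_i}(b_{i+1})&=((ab)^{-1})_{i+2},\\
  s_{a_i}(c_{i+2})&=((ca)^{-1})_{i+1}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:net}
The operation \eqref{eq:reflection} makes $X(Q)$ a kei. If a subset $A$ generates
the loop $Q$, then $\{1_0,1_1,1_2\}\cup\{a_0:a\in A\}$ generates $X(Q)$.
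\end{lem}

\begin{proof}
Each $s_u$, for $u\in X(Q)$, is an involution. It fixes $u$ and exchanges the
other two points of every triple through $u$.

We check that $s_u$ maps triples to triples. By cyclic symmetry, we may take
$u=a_0$. Let $\{x_0,b_1,c_2\}$ be a triple, so that $bc=x^{-1}$. Its image is
\[
  \{(ax^{-1}a)_0,\ ((ca)^{-1})_1,\ ((ab)^{-1})_2\}.
\]
This is a triple precisely when $(ab)(ca)=ax^{-1}a$, which is
\eqref{eq:moufang}.

A permutation that preserves triples is determined by its values on two of the
three copies of $Q$. Hence $s_u$ is the only permutation that preserves triples,
fixes $u$, and exchanges the other two points of each triple through $u$. The
permutation $s_vs_us_v$ has these properties with respect to the point $s_v(u)$.
Therefore $s_vs_us_v=s_{s_v(u)}$, and $X(Q)$ is a kei.

Let $Y$ be a subkei containing the stated points, and put $P_i=\{a:a_i\in Y\}$.
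If $Y$ contains two points of a triple, then it contains the third. The triples
through $1_0$, $1_1$ and $1_2$ show that $P_i=P_j^{-1}$ whenever $i\ne j$. So
$P_0=P_1=P_2$ is a set $P$ closed under inverses. The triples
$\{a_0,b_1,((ab)^{-1})_2\}$ show that $P$ is closed under products. Thus $P$ is a
subloop containing $A$. It follows that $P=Q$ and $Y=X(Q)$.
\end{proof}

\begin{thm}\label{thm:moufang}
Every topologically finitely generated profinite Moufang loop is strongly
complete.
\end{thm}

\begin{proof}
Let $Q=\varprojlim Q_i$ be such a loop. The operation \eqref{eq:reflection} is
given by loop words, so $X(-)$ is a functor and $X(Q)=\varprojlim X(Q_i)$. Thus
$X(Q)$ is a profinite kei, with the product topology on $Q\times\Z/3$. If
$S\subseteq Q$ is a dense finitely generated subloop, then $X(S)$ is a dense
subkei, and it is finitely generated by Lemma~\ref{lem:net}.

Let $\varphi\colon Q\to P$ be a homomorphism onto a finite loop. Then $P$ is
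Moufang, and $\varphi\times\id\colon X(Q)\to X(P)$ is a homomorphism of keis. It
is continuous by Theorem~\ref{thm:kei}. Hence $\varphi$ is continuous.
\end{proof}

\subsection{General Loops}

Without the Moufang identity, the theorem fails even for central extensions of
pro-$2$ groups.

\begin{prop}\label{prop:loop}
There is a profinite loop that is topologically generated by two elements and has
a discontinuous homomorphism onto $\Z/2$.
\end{prop}

\begin{proof}
Put $B_n=\F_2[t]/(t^{2^n})$ and $G_n=B_n\rtimes\Z/2^n$, where the generator of the
cyclic group acts as multiplication by $1+t$. Consider the limits
\[
  B=\varprojlim B_n=\F_2[[t]],\qquad
  G=\varprojlim G_n=B\rtimes\Z_2,\qquad
  C=\varprojlim\,(B_n\otimes B_n).
\]
The group $G$ is topologically generated by two elements $g_1,g_2$, namely
$1\in B$ and a generator of $\Z_2$. Let $\beta\colon G\to B$ be the first
coordinate map, which is not a homomorphism. Define a product on $G\times C$ by
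\[
  (g,u)(h,v)=\bigl(gh,\ u+v+\beta(g)\otimes\beta(h)\bigr).
\]
This is a loop with identity $(1_G,0)$. It is the inverse limit of the finite
loops defined by the same formula on $G_n\times(B_n\otimes B_n)$. Let $Q$ be the
closed subloop generated by $(g_1,0)$ and $(g_2,0)$. Then $Q$ is profinite and
projects onto $G$.

For every $b\in B$, the loop $Q$ contains some element $(b,u)$, and hence also its
square $(1_G,b\otimes b)$. The set $\{u\in C:(1_G,u)\in Q\}$ is a closed subgroup
of $C$. It therefore contains
\[
  q=\sum_{i\ge0}t^i\otimes t^i .
\]
The coefficient matrix of $q$ has infinite rank, so $q$ is not a finite sum of
tensors $b\otimes b'$. Choose a linear map $\chi\colon C\to\F_2$ that vanishes on
all these tensors and satisfies $\chi(q)=1$. Then $(g,u)\mapsto\chi(u)$ is a
homomorphism from $Q$ onto $\Z/2$. It vanishes on both topological generators, so
it is not continuous.
\end{proof}

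This completes the proof of Theorem~\ref{thm:summary}.

\section{Application: Idempotence of Profinite Completion}\label{sec:appl}

We return to the construction from which we started. For an abstract algebra $S$,
let $\widehat S$ be the inverse limit of its finite quotients.

\begin{cor}\label{cor:completion}
Let $S$ be a finitely generated Lie, Leibniz, alternative, Jordan or Malcev ring,
restricted Lie algebra over $\F_p$, kei, or Moufang loop.
\begin{enumerate}
\item Every homomorphism from $\widehat S$ to a profinite algebra is continuous.
\item The abstract algebras $S$ and $\widehat S$ have the same finite quotients.
\item The canonical map from $\widehat S$ to its own profinite completion is an
  isomorphism of topological algebras.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $\widehat S$ satisfies all identities of $S$, and the image of $S$ is
dense in it. By Theorem~\ref{thm:classical}, \ref{thm:restricted}, \ref{thm:kei}
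or~\ref{thm:moufang}, it is strongly complete. Composing with the projections of
a profinite target gives (1). The continuous finite quotients of $\widehat S$ are
the finite quotients of $S$, which gives (2). Finally, $\widehat S$ is the limit
of its continuous finite quotients, and these are all of its finite quotients.
This gives (3).
\end{proof}

For the algebras of Theorem~\ref{thm:classical} over a field, the same proof
applies with finite-dimensional quotients in place of finite ones. The real case
has a consequence for \emph{pro-Lie algebras}~\cite{hm}, that is, inverse limits
of finite-dimensional real Lie algebras with their Euclidean topologies.

\begin{cor}
Every homomorphism of real Lie algebras from a topologically finitely generated
pro-Lie algebra to a pro-Lie algebra is continuous.
\end{cor}

\begin{proof}
It suffices to treat finite-dimensional targets. Write the source as
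$\mathfrak g=\varprojlim\mathfrak g_i$, with surjective projections. A subspace
of $\mathfrak g$ is dense exactly when it maps onto every $\mathfrak g_i$. This
holds whether the $\mathfrak g_i$ carry the Euclidean or the discrete topology.
So Theorem~\ref{thm:classical} applies over the discrete field $\mathbb R$, and
shows that the homomorphism factors through some $\mathfrak g_i$. It is therefore
continuous.
\end{proof}

\section{Conclusion and Future Work}

We have shown that Serre's question has a positive answer for the classical
varieties of non-associative rings, for restricted Lie algebras over $\F_p$, and
for Moufang loops. For rings, the passage from the pro-nilpotent case treated by
Bergman~\cite{bergman} to the general case needs no structure theory. A module
over finitely many operators is enough.

We have not determined all varieties of rings in which topologically finitely
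generated profinite algebras are strongly complete. Operator finiteness of the
finitely generated members is sufficient, and Proposition~\ref{prop:prelie} shows
that some condition is needed. We do not know whether this particular condition
is necessary.

For loops, the natural next case is that of Bol loops. The argument for
Theorem~\ref{thm:moufang} does not cover them, since it uses reflections in all
three copies of the loop, and a Bol loop in general provides them in only one.

\end{document}
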